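\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}

\title[A short proof of finiteness for equilibria of electric fields]{A short proof of the finiteness theorem for equilibria of electric fields generated by point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

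\begin{abstract}
We give a short proof of the theorem of Enciso and Peralta-Salas that $N$
nonzero charges $q_i\in\R$ at distinct sites $\ba_i\in\R^3$ have at most
$2^{N-4}(N-1)(9N^2+9N+10)$ equilibria at which
$S(\bx):=\sum_iq_i|\bx-\ba_i|^{-3}$ is nonzero.  When the charges have one
sign, this accounts for every equilibrium.  Finiteness follows from
Lagrange's identity for moments of inertia, combined with the theorems of
Sard and Chevalley.  The estimate, which comes out slightly sharper, is
obtained by counting monomials.  No Riemann surfaces, projective
compactifications or intersection theory are needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Consider $N\ge1$ charges $q_1,\ldots,q_N\in\R\setminus\{0\}$ placed at
distinct sites $\ba_1,\ldots,\ba_N\in\R^3$.  On
$\Omega:=\R^3\setminus\{\ba_1,\ldots,\ba_N\}$ they produce the potential and
the field
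\[
 U(\bx):=\sum_{i=1}^N\frac{q_i}{|\bx-\ba_i|},
 \qquad
 E(\bx):=-\nabla U(\bx)=\sum_{i=1}^Nq_i\frac{\bx-\ba_i}{|\bx-\ba_i|^3}.
\]
An equilibrium is a zero of $E$.

The problem of counting equilibria goes back to Maxwell~\cite{Maxwell}.  The
bound $(N-1)^2$ associated with his name is false, as Arathoon, Ball and
Kvalheim have shown~\cite{ABK}.  For charges of one sign, even the finiteness
of the equilibrium set was long in doubt.  The question appears in the book
of Morse and Cairns~\cite{MorseCairns} and in the problem lists of
Eremenko~\cite{Eremenko} and Shapiro~\cite{Shapiro}, and it was settled only
recently, by Enciso and Peralta-Salas~\cite{EPS}.

Their result allows arbitrary signs, and concerns the set of nonexceptional
equilibria
\[
 Z:=\{\bx\in\Omega:E(\bx)=0,\ S(\bx)\ne0\},
 \qquad
 S(\bx):=\sum_{i=1}^N\frac{q_i}{|\bx-\ba_i|^3}.
\]
The condition $S\ne0$ is automatic if the charges have one sign.  It cannot
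be dropped in general, since $E$ may vanish on a line or a
circle~\cite[Appendix~A]{EPS}.  The purpose of this note is to give a short,
self-contained proof of their theorem, with a small gain in the estimate.

\begin{theorem}\label{thm:main}
Whatever the nonzero real charges and the distinct sites, $Z$ is a finite
set with
\begin{equation}\label{eq:main-bound}
 \#Z\le 2^{N-4}(N-1)(9N^2+9N+10).
\end{equation}
In particular, charges of one sign have finitely many equilibria.  For
$N\ge2$ one has the smaller bound
\begin{equation}\label{eq:new-bound}
 \#Z\le 2\sum_{j=0}^{3}\binom{N-1}{j}3^j2^{N-1-j}.
\end{equation}
\end{theorem}

Everything here except~\eqref{eq:new-bound} is~\cite[Theorem~1.1]{EPS}.  For
$N=2,3,4$, the bound~\eqref{eq:main-bound} equals $16$, $118$, $570$,
and~\eqref{eq:new-bound} equals $10$, $50$, $250$; the two have the same
leading term as $N\to\infty$.  Earlier estimates were restricted to
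nondegenerate equilibria (Gabrielov, Novikov and Shapiro~\cite{GNS}), to
isolated ones (Zolotov~\cite{Zolotov}), or to generic configurations
(Edelsbrunner, Fillmore and Oliveira~\cite{EFO}).  For three positive charges
and nondegenerate equilibria, the much better bound six is
available~\cite{GNNS}.

Let us outline the argument.  An equilibrium satisfies $S\bx=T$, where
$S=\sum_iw_i$, $T=\sum_iw_i\ba_i$ and $w_i=q_i|\bx-\ba_i|^{-3}$.  In
Section~\ref{sec:complex} we regard the position and the weights $w_i$ as
complex unknowns, which gives an affine algebraic set.  The main point,
proved in Section~\ref{sec:qualitative}, is that $S$ and $T$ are bounded on
this set.  A bounded polynomial on a complex algebraic set takes finitely
many values, and therefore so does the position $T/S$.  In
Section~\ref{sec:quantitative} we count the solutions, using the normalized
weights $w_i/S$ as the only unknowns.

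Several ideas come from~\cite{EPS}: to complexify and work with $S$ and $T$,
to use the potential to prevent a single distance from tending to zero, and
to make the squared distances linear by adjoining $x\cdot x$ as a variable.
In that paper, a hypothetical curve of equilibria is extended to a compact
Riemann surface, and the order of $S$ is estimated at four types of points of
a projective quadric.  Here one inequality for distance matrices takes the
place of that analysis.  It applies to all complex solutions at once, so no
second argument is needed to isolate them.  Our count also avoids the
computation and subtraction of multiplicities at the sites and at infinity.
The only outside results we use are three textbook facts, labeled (A), (B)
and (C) below.

\section{From equilibria to a complex algebraic set}\label{sec:complex}

In this section we complexify the equilibrium equations and show that the
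potential is bounded on their solution set.  A single charge has no
equilibria, so Theorem~\ref{thm:main} holds for $N=1$.  From now on $N\ge2$.

On $\C^3$, a dot denotes the bilinear extension of the Euclidean product and
$|\cdot|$ the Hermitian norm.  Put $L_i(x):=(x-\ba_i)\cdot(x-\ba_i)$ and
define the algebraic sets
\begin{align*}
 M&:=\bigl\{(x,w)\in\C^3\times\C^N:
      w_i^2L_i(x)^3=q_i^2\ \text{ for }1\le i\le N\bigr\},\\
 \cE&:=\Bigl\{(x,w)\in M:\sum_{i=1}^Nw_i(x-\ba_i)=0\Bigr\}.
\end{align*}
At every point of $M$, the numbers $w_i$ and $L_i$ are nonzero and
\begin{equation}\label{eq:sizes}
 |w_i|=|q_i|\,|L_i|^{-3/2},
 \qquad
 |w_iL_i|=|q_i|\,|L_i|^{-1/2}.
\end{equation}
We will work with the polynomials
\[
 S:=\sum_{i=1}^Nw_i,
 \qquad
 T:=\sum_{i=1}^Nw_i\ba_i,
 \qquad
 U:=\sum_{i=1}^Nw_iL_i,
\]
so that $Sx=T$ on $\cE$.  Each $\bx\in Z$ lifts to the point $(\bx,w)\in\cE$
with $w_i=q_i|\bx-\ba_i|^{-3}$, where $S$ and $U$ take their physical values.
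In particular, the lift belongs to
\[
 \cE^*:=\{(x,w)\in\cE:S\ne0\}.
\]

We recall two classical theorems.
\begin{enumerate}
\item[(A)] \emph{Chevalley} (see~\cite[Theorem~3.16]{Harris}).  The image of
a complex algebraic set under a polynomial function is a constructible subset
of $\C$; that is, it is finite or has finite complement.
\item[(B)] \emph{Sard}~\cite{Sard}.  The critical values of a $C^\infty$ map
from a manifold to $\R^2$ form a set of measure zero.
\end{enumerate}

\begin{lemma}\label{lem:potential}
The function $U$ takes finitely many values on $\cE$.
\end{lemma}

\begin{proof}
By the implicit function theorem, $M$ is a complex manifold with local
coordinates $x$.  Differentiating its equations gives
$2L_i\,dw_i+3w_i\,dL_i=0$, so on $M$
\[
 dU=-\frac12\sum_{i=1}^Nw_i\,dL_i=-\sum_{i=1}^Nw_i(x-\ba_i)\cdot dx.
\]
Hence $\cE$ is the critical set of $U:M\to\C$.  The set $U(\cE)$ has measure
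zero by~(B), and is then finite by~(A).
\end{proof}

\section{Bounding $S$ and $T$ and deducing finiteness}\label{sec:qualitative}

We now show that $\cE^*$ is finite.  The starting point is Lagrange's
identity for moments of inertia.  Multiply the equality
\[
 |\ba_i-\ba_j|^2=L_i+L_j-2(x-\ba_i)\cdot(x-\ba_j)
\]
by $w_j$ and sum over $j$.  On $\cE$ the last term sums to zero, which leaves
\begin{equation}\label{eq:lagrange}
 \sum_{j=1}^N|\ba_i-\ba_j|^2w_j=SL_i+U,
 \qquad 1\le i\le N.
\end{equation}

The next lemma says that sums like the one on the left control $S$ and $T$.
It is a form of a known property of Euclidean distance matrices (see
Gower~\cite{Gower}), and it is the step that requires the sites to be real.

\begin{lemma}\label{lem:distance-matrix}
Let $J\subset\{1,\ldots,N\}$ have at least two elements.  There is a constant
$C$ such that, for all $w\in\C^J$,
\[
 \Bigl|\sum_{j\in J}w_j\Bigr|+\Bigl|\sum_{j\in J}w_j\ba_j\Bigr|
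 \le C\max_{i\in J}\Bigl|\sum_{j\in J}|\ba_i-\ba_j|^2w_j\Bigr|.
\]
\end{lemma}

\begin{proof}
Let $D$ be the matrix with entries $D_{ij}:=|\ba_i-\ba_j|^2$, $i,j\in J$, and
write $s:=\sum_{j\in J}w_j$ and $t:=\sum_{j\in J}w_j\ba_j$.  It suffices to
show that $Dw=0$ implies $(s,t)=0$, for then $(s,t)$ is a linear function of
$Dw$.  As $D$ is real, we may take $w$ real.  For every $i\in J$,
\[
 |t-s\ba_i|^2
 =\sum_{j,k\in J}w_jw_k\,(\ba_j-\ba_i)\cdot(\ba_k-\ba_i)
 =\frac12\sum_{j,k\in J}w_jw_k\,(D_{ij}+D_{ik}-D_{jk}),
\]
and the last sum vanishes when $Dw=0$.  So $t=s\ba_i$ for at least two
different sites, which gives $s=0$ and $t=0$.
\end{proof}

\begin{proposition}\label{prop:bounded}
The functions $S$ and $T$ are bounded on $\cE$.
\end{proposition}

\begin{proof}
Suppose that $|S|+|T|\to\infty$ along a sequence of points of $\cE$.  After
passing to a subsequence, there is a set of indices $J$ such that $L_j\to0$
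for $j\in J$, while $L_j$ stays away from zero for $j\notin J$.
By~\eqref{eq:sizes}, $w_j$ and $w_jL_j$ are bounded for $j\notin J$.  Thus
\begin{equation}\label{eq:J-sums}
 S=\sum_{j\in J}w_j+O(1),
 \qquad
 T=\sum_{j\in J}w_j\ba_j+O(1),
 \qquad
 U=\sum_{j\in J}w_jL_j+O(1).
\end{equation}
The first two relations show that $J$ is not empty.  If $J=\{j\}$, the third
one and~\eqref{eq:sizes} give $|U|\to\infty$, contrary to
Lemma~\ref{lem:potential}.  So $J$ has at least two elements.

For $i\in J$ we have $L_i\to0$, and $U$ is bounded.
Hence~\eqref{eq:lagrange} yields
\[
 \sum_{j\in J}|\ba_i-\ba_j|^2w_j=SL_i+O(1)=o(|S|)+O(1).
\]
By Lemma~\ref{lem:distance-matrix} and~\eqref{eq:J-sums}, it follows that
$|S|+|T|\le o(|S|)+O(1)$.  This is impossible when $|S|+|T|\to\infty$.
\end{proof}

The qualitative part of Theorem~\ref{thm:main} is now immediate.

\begin{proposition}\label{prop:finite}
The set $\cE^*$ is finite, and hence so is $Z$.
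\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bounded} and~(A), the polynomial $S$ and the three
components of $T$ take finitely many values on $\cE$.  Therefore $x=T/S$
takes finitely many values on $\cE^*$, and $x$ determines each $w_i$ up to
sign.
\end{proof}

\section{The quantitative bound}\label{sec:quantitative}

It remains to estimate $\#Z$.  We write the points of $Z$ as isolated zeros
of $n:=N-1$ polynomials in $n$ variables, and then compare the dimensions of
two spaces of polynomials.

The unknowns are the normalized weights; they play a similar role in the
study of Gaussian mixtures~\cite{RayLindsay,AmendolaRodriguez}.  On the
$n$-dimensional affine space $H:=\{\lambda\in\C^N:\sum_i\lambda_i=1\}$, set
\[
 x(\lambda):=\sum_{i=1}^N\lambda_i\ba_i,
 \qquad
 h_i(\lambda):=q_i^{-2}\lambda_i^2L_i(x(\lambda))^3,
 \qquad
 F:=(h_1-h_N,\ldots,h_{n}-h_N).
\]

\begin{lemma}\label{lem:isolated}
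The polynomial map $F:H\to\C^n$ has at least $\#Z$ isolated zeros.
\end{lemma}

\begin{proof}
If $(x,w)\in\cE^*$, then $\lambda:=w/S\in H$ satisfies $x(\lambda)=x$ and
$h_i(\lambda)=S^{-2}$ for all $i$.  So distinct points of $Z$ give distinct
zeros of $F$ in the open set $\{h_N\ne0\}$.

Conversely, let $\lambda$ be a zero of $F$ in that open set, and choose
$\tau\in\C$ with $\tau^2h_N(\lambda)=1$.  Then
$(x,w):=(x(\lambda),\tau\lambda)$ lies in $\cE^*$, with $S=\tau$ and
$\lambda=w/S$.  By Proposition~\ref{prop:finite} there are finitely many such
zeros, so they are isolated.
\end{proof}

To count isolated zeros we use the classical Hilbert function approach to
B\'ezout inequalities; compare~\cite{Khovanskii,Wooley}.  It rests on the
following fact, which holds because a holomorphic map has positive local
degree at an isolated zero~\cite[Theorem~7.1 and Appendix~B]{Milnor}.
\begin{enumerate}
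\item[(C)] If $z$ is an isolated zero of a holomorphic map $\C^n\to\C^n$,
the image of every neighborhood of $z$ contains a neighborhood of $0$.
\end{enumerate}
For $\alpha\in\mathbb Z_{\ge0}^n$ we write
$F^\alpha:=F_1^{\alpha_1}\cdots F_n^{\alpha_n}$ and
$|\alpha|:=\alpha_1+\cdots+\alpha_n$.

\begin{lemma}\label{lem:independent}
Let $z_1,\ldots,z_m$ be distinct isolated zeros of $F$, and let
$g_1,\ldots,g_m$ be polynomials on $H$ with $g_i(z_j)=\delta_{ij}$.  Then the
functions $g_iF^\alpha$, for $1\le i\le m$ and
$\alpha\in\mathbb Z_{\ge0}^n$, are linearly independent.
\end{lemma}

\begin{proof}
A linear relation among them has the form $\sum_ig_iP_i(F)=0$, where the
$P_i$ are polynomials on $\C^n$.  Take neighborhoods $B_j$ of the $z_j$ so
small that the matrix $(g_i(\zeta_j))$ is invertible for every choice of
points $\zeta_j\in B_j$.  By~(C), for each $y$ near $0$ these points can be
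chosen with $F(\zeta_j)=y$.  Then $\sum_ig_i(\zeta_j)P_i(y)=0$ for all $j$,
so $P_i(y)=0$ for all $i$.  Thus each $P_i$ vanishes on an open set, and
hence identically.
\end{proof}

\begin{proposition}\label{prop:count}
If the affine span of the sites has dimension $r$, then
\[
 \#Z\le2\sum_{j=0}^{r}\binom nj3^j2^{n-j}.
\]
\end{proposition}

\begin{proof}
Note that $1\le r\le\min\{3,n\}$.  After a rigid motion, the affine span is
$\R^r\times\{0\}$.  The first $r$ components $x_1,\ldots,x_r$ of $x(\lambda)$
then define an affine surjection $H\to\C^r$, and any remaining components
vanish.  Complete $x_1,\ldots,x_r$ to a system of affine coordinates on $H$
by adding $\mu=(\mu_1,\ldots,\mu_{n-r})$, and put
$\sigma:=x_1^2+\cdots+x_r^2$.  Each $\lambda_i$ is affine in $(\mu,x)$, and
$L_i=\sigma-2\ba_i\cdot x+|\ba_i|^2$ is affine in $(x,\sigma)$.  So each
component of $F$ can be written as a polynomial in $(\mu,x,\sigma)$ of total
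degree at most $5$ and of degree at most $2$ in $\mu$.

Let $m:=\#Z$, which we may assume positive.  Take $m$ isolated zeros from
Lemma~\ref{lem:isolated} and polynomials $g_i$ as in
Lemma~\ref{lem:independent}, and let $c$ be the largest degree of the $g_i$.
Fix an integer $k\ge1$.  Each of the $m\binom{k+n}{n}$ linearly independent
functions $g_iF^\alpha$ with $|\alpha|\le k$ is a polynomial in
$(\mu,x,\sigma)$ with
\begin{equation}\label{eq:degrees}
 \text{total degree}\le5k+c,
 \qquad
 \text{degree in }\mu\le2k+c.
\end{equation}
Replacing $x_1^2$ by $\sigma-x_2^2-\cdots-x_r^2$ raises neither degree, so we
can arrange that $x_1$ occurs at most to the first power.  Consequently,
\begin{equation}\label{eq:dimensions}
 m\binom{k+n}{n}\le2\nu_k,
\end{equation}
where $\nu_k$ is the number of monomials in the $n$ variables
$\mu_1,\ldots,\mu_{n-r},\sigma,x_2,\ldots,x_r$ that
satisfy~\eqref{eq:degrees}.

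To compute $\nu_k$, assign to the monomial with exponents $e_1,\ldots,e_n$
the set $\{e_1+\cdots+e_i+i:1\le i\le n\}$.  This identifies the monomials of
total degree at most $5k+c$ with the $n$-element subsets of
$\{1,\ldots,5k+c+n\}$.  The second condition in~\eqref{eq:degrees} says that
the $n-r$ smallest elements of the subset do not exceed $2k+c+n-r$.
Equivalently, at most $r$ of its elements lie among the last $3k+r$ integers
of the range.  Hence
\[
 \nu_k=\sum_{j=0}^r\binom{3k+r}{j}\binom{2k+c+n-r}{n-j}
 =\frac{k^n}{n!}\sum_{j=0}^r\binom nj3^j2^{n-j}+O(k^{n-1}).
\]
Since $\binom{k+n}{n}=k^n/n!+O(k^{n-1})$, the claim follows on letting
$k\to\infty$ in~\eqref{eq:dimensions}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Finiteness is Proposition~\ref{prop:finite}, and~\eqref{eq:new-bound} follows
from Proposition~\ref{prop:count} because $r\le3$.  In terms of $n=N-1$, the
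right-hand sides of~\eqref{eq:new-bound} and~\eqref{eq:main-bound} are,
respectively,
\[
 2^{N-4}(9n^3-9n^2+24n+16)
 \qquad\text{and}\qquad
 2^{N-4}(9n^3+27n^2+28n).
\]
The second exceeds the first by $2^{N-4}(36n^2+4n-16)$, which is positive
for $n\ge1$.
\end{proof}

\begin{remark}\label{rem:general}
The proof applies to $U=\sum_iq_i|\bx-\ba_i|^{-p}$ in a Euclidean space of
any dimension, for any integer $p\ge1$.  One takes
$w_i=q_i|\bx-\ba_i|^{-p-2}$ and replaces $L_i^3$ by $L_i^{p+2}$ in the
definitions of $M$ and $h_i$.  The exponents in~\eqref{eq:sizes} become
$-(p+2)/2$ and $-p/2$, the formula for $dU$ acquires a factor $p$, and the
total degree $5$ becomes $p+4$.  Thus the number of critical points with
$\sum_iw_i\ne0$ is at most $2\sum_{j=0}^r\binom nj(p+2)^j2^{n-j}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AmendolaRodriguez}
C.~Am\'endola and J.~I. Rodriguez,
\emph{A ridgeline correspondence criterion: the number of modes of a Gaussian
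mixture is finite}, arXiv:2608.28558 (2026).

\bibitem{ABK}
P.~Arathoon, G.~Ball and M.~D. Kvalheim,
\emph{The Maxwell conjecture is false}, arXiv:2607.27197 (2026).

\bibitem{EFO}
H.~Edelsbrunner, C.~D. Fillmore and G.~Oliveira,
\emph{Counting equilibria of the electrostatic potential},
Proc. London Math. Soc. \textbf{132} (2026), e70163.

\bibitem{EPS}
A.~Enciso and D.~Peralta-Salas,
\emph{The finiteness conjecture for equilibria of electric fields generated
by point charges of one sign}, arXiv:2609.03965 (2026).

\bibitem{Eremenko}
A.~Eremenko, \emph{Equilibrium points of Newtonian potentials}, problem note
(2008), \url{https://www.math.purdue.edu/~eremenko/dvi/equil2.pdf}.

\bibitem{GNNS}
A.~Gabrielov, D.~Novikov, T.~Novikov and B.~Shapiro,
\emph{From 12 to 6: sharpening the three-charge bound in Maxwell's problem},
arXiv:2607.28785 (2026).

\bibitem{GNS}
A.~Gabrielov, D.~Novikov and B.~Shapiro, \emph{Mystery of point charges},
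Proc. London Math. Soc. \textbf{95} (2007), 443--472.

\bibitem{Gower}
J.~C. Gower,
\emph{Properties of Euclidean and non-Euclidean distance matrices},
Linear Algebra Appl. \textbf{67} (1985), 81--97.

\bibitem{Harris}
J.~Harris, \emph{Algebraic Geometry: A First Course}, Springer, New York,
1992.

\bibitem{Khovanskii}
A.~G. Khovanskii, \emph{Intersection theory and Hilbert function},
Funct. Anal. Appl. \textbf{45} (2011), 305--315.

\bibitem{Maxwell}
J.~C. Maxwell, \emph{A Treatise on Electricity and Magnetism}, Vol.~I,
Dover, New York, 1954.

\bibitem{Milnor}
J.~Milnor, \emph{Singular Points of Complex Hypersurfaces}, Princeton
University Press, Princeton, 1968.

\bibitem{MorseCairns}
M.~Morse and S.~S. Cairns, \emph{Critical Point Theory in Global Analysis and
Differential Topology}, Academic Press, New York, 1969.

\bibitem{RayLindsay}
S.~Ray and B.~G. Lindsay,
\emph{The topography of multivariate normal mixtures},
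Ann. Statist. \textbf{33} (2005), 2042--2065.

\bibitem{Sard}
A.~Sard, \emph{The measure of the critical values of differentiable maps},
Bull. Amer. Math. Soc. \textbf{48} (1942), 883--890.

\bibitem{Shapiro}
B.~Shapiro,
\emph{Problems around polynomials: the good, the bad and the ugly\ldots},
Arnold Math. J. \textbf{1} (2015), 91--99.

\bibitem{Wooley}
T.~D. Wooley, \emph{A note on simultaneous congruences},
J. Number Theory \textbf{58} (1996), 288--297.

\bibitem{Zolotov}
V.~Zolotov, \emph{Upper bounds for the number of isolated critical points via
Thom--Milnor theorem}, arXiv:2307.00312 (2023).

\end{thebibliography}

\end{document}
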